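\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}

\begin{document}
\title[Generalized Lambert series at roots of unity]{Explicit transformations at all roots of unity for the generalized Lambert series of $\sigma_a^{(N)}(n)$, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $N\in\N$ and $a\in\C$, write $\sigma_a^{(N)}(n)=\sum_{d^N\mid n}d^a$. Banerjee, Dixit and Gupta transformed $\sum\sigma_a^{(N)}(n)q^n$ at $q=1$. We transform it at every root of unity, by one formula valid for all $N$ and all complex $a$. The formula consists of $N$ exponentially convergent series and a period function. The period function is elementary if $a-N$ is an even integer, and otherwise its exact domain of holomorphy is a sector of opening $(N+1)\pi$. Conversely, at any other point of the unit circle a transformation of this kind, with arbitrary coefficients and frequencies, can exist only for a set of $a$ of logarithmic capacity zero. As an application we expand the generating function of power partitions with ``$n^{2N-1}$ copies of $n^N$'' at every root of unity, which answers three questions of Banerjee, Dixit and Gupta.
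\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

When $a$ is an odd integer, the Lambert series $\sum n^aq^n/(1-q^n)$ is essentially an Eisenstein series or an Eichler integral of one. The modular group then describes it exactly near each root of unity (see \cite{apostol50}). Ramanujan's formula for $\zeta(2m+1)$ is the description near $q=1$.

Fix $N\in\N$, let $e(z)=e^{2\pi iz}$, and let $\HH$ be the upper half-plane. We study
\begin{equation}\label{defF}
\F_a(\tau):=\sum_{n=1}^\infty\sigma_a^{(N)}(n)e(n\tau)=\sum_{d=1}^\infty\frac{d^a}{e^{d^Ny}-1}\qquad(\tau\in\HH,\ y=-2\pi i\tau).
\end{equation}
This series appears on page 332 of the Lost Notebook \cite{lnb}. Wigert \cite{wig} transformed it at $q=1$ for $a=0$ and even $N$. Kanemitsu, Tanigawa and Yoshimoto \cite{kty} and Dixit and Maji \cite{dm} treated $a-N\in2\Z$, and versions with a Hurwitz parameter or a Dirichlet character are in \cite{dgkm,gjkm}. The case $N=1$, $a\in\C$ is in \cite{dkk}.

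Banerjee, Dixit and Gupta \cite{bdg} settled the general case at $q=1$, using the Vorono\"{\i} formula of \cite{dmv}. Put $\nu=(1+a)/N$ and $S_a^{(N)}(n)=\sum_{d^Nm=n}m^{\nu-1}$. Their Theorem 2.1 says that for $\re a>-1$ and $\re y>0$,
\begin{equation}\label{bdg}
\F_a(\tau)=-\frac{\zeta(-a)}2+\frac{\zeta(N-a)}y+\frac{\Gamma(\nu)\zeta(\nu)}{Ny^\nu}+\Big(\frac{2\pi}y\Big)^{\nu}\sum_{n=1}^\infty S_a^{(N)}(n)\,\mathcal K\Big(\frac{(2\pi)^{N+1}n}y\Big),
\end{equation}
where
\[
\mathcal K(X)=\frac1{2\pi i}\int_{\re s=\re\nu}\frac{\Gamma(Ns)\cos(\pi Ns/2)}{\cos(\pi(\nu-s)/2)}X^{-s}\,ds.
\]
They express $\mathcal K$ as a Meijer $G$-function. Their Theorem 2.3 continues \eqref{bdg} to any right half-plane in $a$. They close by asking how a product attached to $\F_{3N-1}$ behaves at the other roots of unity.

For $N=1$ those points are reached by iterating $\tau\mapsto-1/\tau$ and $\tau\mapsto\tau+1$. The period functions that arise were studied by Lewis and Zagier \cite{lz} and by Bettin and Conrey \cite{bc}. Expansions at roots of unity, and with characters, are in \cite{dk,bd}. For $N\geq2$ the dual series runs over the frequencies $n^{1/N}$ and is not periodic, so this iteration is unavailable. The only exponent for which we know of a transformation at all roots of unity is then $a=N$, the case of partitions into $N$th powers. It is due to Wright \cite{wright3}; see also Schoenfeld \cite{sch}, Iseki \cite{iseki} and Zagier \cite{zagier}.

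This paper has two aims. The first is to remove the restriction $q=1$ from the theorems of \cite{bdg}, for all $N$ and $a$ (Theorem \ref{main}), and to find the exact ranges in which the resulting formulas hold (Theorems \ref{asym} and \ref{dich}). The second is to show that no further point of the unit circle can be added: a transformation valid for all $a$, or just for all $a$ on a line segment, exists only at roots of unity (Theorem \ref{conv}).

The first part rests on integrating a product of two cotangents, as Siegel \cite{siegel} and Rademacher \cite{rad} did for the Dedekind eta function. The second combines Weyl's inequality, a positivity argument for real $a<-1$, and subharmonicity in $a$.

\section{Main results}

Throughout, $h$ and $k\geq1$ are coprime integers, $k_*$ is the least positive integer with $k\mid k_*^N$, and sums over $u$ run over $1\leq u\leq k$. The variable $\tau$ lies on the Riemann surface of the logarithm, on which $\HH$ is the sector $0<\arg\tau<\pi$, and $y=2\pi e^{-\pi i/2}\tau$. We put
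\[
\nu=\frac{1+a}N,\qquad\omega=e^{\pi i(N-a)},\qquad\rho_u=\frac{hu^N}k,\qquad\Lambda(z)=\frac1{e(-z)-1},\qquad A=\frac{\Gamma(\nu)}{Nk}\sum_u\Li_\nu(e(\rho_u)).
\]
Here $\Li_s(e(x))=\sum_{m\geq1}e(mx)m^{-s}$ is continued analytically in $s$, so that $\Li_s(1)=\zeta(s)$.

The dual coefficients involve exponential sums over the roots of a congruence. For a non-zero integer $n$, let
\begin{equation}\label{defS}
S(n):=\sum_{\substack{d^Nm=n\\ d\geq1,\ m\in\Z}}|m|^{\nu-1}\sum_{\substack{u\\ hu^N\equiv-m\ (\mathrm{mod}\ k)}}e\Big(-\frac{du}k\Big).
\end{equation}
For $k=1$ this is $S_a^{(N)}(|n|)$. For $l\in\Z$ and $(l-N)\pi<\arg\tau<l\pi$, define
\begin{equation}\label{defG}
G_l(\tau):=\frac{(-1)^{l+1}}N\Big(\frac{e^{\pi il}}{k\tau}\Big)^{\nu}\sum_{n=1}^\infty S\big((-1)^ln\big)e\big(n^{1/N}w_l\big),\qquad w_l:=\Big(\frac{e^{\pi il}}{k^{N+1}\tau}\Big)^{1/N},
\end{equation}
where $e^{\pi il}$ has argument $\pi l$. Since $w_l\in\HH$, the series converges absolutely and is entire in $a$.

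For $j\in\Z$, let $V_j$ be the sector $(j-N)\pi<\arg\tau<(j+1)\pi$. For $\tau\in V_j$ there is an angle $\phi$ with
\begin{equation}\label{adm}
0<\phi<\pi,\qquad j\pi<N\phi+\arg\tau<(j+1)\pi.
\end{equation}
Let the contour $\mathcal C_\phi$ come in along $\arg z=\phi-2\pi$, run counterclockwise round a sufficiently small circle about $0$, and leave along $\arg z=\phi$. Define the \emph{period function}
\begin{equation}\label{defP}
P_j(\tau):=-\frac{\zeta(-a)}2+Ay^{-\nu}+\frac i{2k(1+\omega)}\sum_u\int_{\mathcal C_\phi}z^a\cot\big(\pi(z^N\tau+\rho_u)\big)\Lambda\Big(\frac{z-u}k\Big)dz.
\end{equation}
It is meromorphic in $a$, with possible poles only at integers.

\begin{theorem}\label{main}
The function $P_j$ is independent of $\phi$, extends to an entire function of $a$, and is holomorphic in $\tau\in V_j$. For every $a\in\C$, $\tau\in\HH$ and $0\leq j\leq N$,
\begin{equation}\label{maineq}
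\sum_{n=1}^\infty\sigma_a^{(N)}(n)\,e\Big(\frac{nh}k\Big)e^{-ny}=P_j(\tau)+\sum_{l=1}^jG_l(\tau)+\omega\sum_{l=j+1}^NG_l(\tau).
\end{equation}
Moreover, for every $l\in\Z$,
\begin{equation}\label{stokes}
P_{l-1}-P_l=(1-\omega)G_l\qquad\text{on }V_{l-1}\cap V_l.
\end{equation}
\end{theorem}

We recover \eqref{bdg} from the case $k=1$ in Section \ref{special}. For $N=k=1$ and $j=0$, \eqref{maineq} is the period relation of \cite{lz} and \cite[Theorem 1]{bc}.

Next we describe the behaviour as $y\to0$. Put $c_{-1}=k_*^{a-N}\zeta(N-a)$,
\[
c_r=\frac{(-1)^r}{r!}k^{a+Nr}\sum_u\zeta\Big(-a-Nr,\frac uk\Big)\Li_{-r}(e(\rho_u))\quad(r\geq0),\qquad E_R(y)=Ay^{-\nu}+\sum_{r=-1}^{R-1}c_ry^r.
\]
If $\nu=-r$ for an integer $r\geq-1$, then $Ay^{-\nu}+c_ry^r$ stands for its limit in $a$, which has the form $y^r(c+c'\log y)$.

\begin{theorem}\label{asym}
Let $a\in\C$, and let $R$ range over the positive integers with $NR>-\re a$.
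\begin{itemize}
\item[(a)] On each closed subsector of $V_j$ we have $|P_j(\tau)-E_R(y)|\leq C^R\,\Gamma(NR)|y|^R$, with $C$ independent of $R$ and $\tau$.
\item[(b)] If $1<\kappa<1+1/N$, then $\F_a(h/k+\tau)=E_R(y)+O(|y|^R)$ as $y\to0$ in the region $\re y\geq|y|^\kappa$. For $\kappa=1+1/N$ this is false, whatever $a$, $h/k$ and $R$ are.
\end{itemize}
\end{theorem}

Whether the period function is elementary does not depend on the root of unity.

\begin{theorem}\label{dich}
\begin{itemize}
\item[(a)] If $a-N\in2\Z$, then for all $j$,
\[
P_j(\tau)=-\frac{\zeta(-a)}2+Ay^{-\nu}-\frac\pi{2k}\sum_u\operatorname*{Res}_{z=0}\Big\{z^a\cot\big(\pi(z^N\tau+\rho_u)\big)\Lambda\Big(\frac{z-u}k\Big)\Big\}.
\]
The last sum is a Laurent polynomial in $\tau$. At $a=-1$ the first two terms are taken together as a limit.
\item[(b)] If $a-N\notin2\Z$, then both boundary rays of $V_j$ are natural boundaries of $P_j$, and
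\begin{equation}\label{growth}
\limsup_{r\to\infty}\Big|\frac{c_r}{\Gamma(Nr)}\Big|^{1/r}=\frac1{n_0}\Big(\frac k{2\pi}\Big)^{N+1},\qquad n_0:=\min\{|n|:S(n)\neq0\}<\infty.
\end{equation}
\end{itemize}
\end{theorem}

We turn to the converse. Say that $\F_a$ \emph{has a transformation at} the real number $\theta$ if, for some sector $\Sigma=\{0<|\tau|<\delta,\ |\arg\tau|<\delta\}$,
\begin{equation}\label{shape}
\F_a(\theta+\tau)=\Phi(\tau)+\tau^\beta\sum_{n=1}^\infty b_n\,e\big(-\lambda_n\tau^{-1/N}\big)\qquad(\tau\in\Sigma\cap\HH).
\end{equation}
Here $\Phi$ is any holomorphic function on $\Sigma$ which is $O(|\tau|^{-C})$ for some $C$. The numbers $\beta,b_n\in\C$ and $0<\lambda_1<\lambda_2<\cdots$ are arbitrary, provided that the series converges absolutely.

Theorem \ref{main} with $j=0$ gives a transformation at every rational $\theta$, with $\Phi=P_0+\omega(G_1+\dots+G_{N-1})$. It has the further properties
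\begin{equation}\label{extra}
\beta=-\nu,\qquad\lambda_n=\lambda_1n^{1/N},\qquad b_n=O\big(S^{(N)}_{\re a}(n)\big).
\end{equation}

\begin{theorem}\label{conv}
\begin{itemize}
\item[(a)] Let $\theta$ be irrational. The set of $a\in\C$ for which $\F_a$ has a transformation at $\theta$ has logarithmic capacity zero, and it contains no real $a<-1$.
\item[(b)] For each $a\in\C$, the set of $\theta$ at which $\F_a$ has a transformation is countable.
\item[(c)] If $\re a<0$, then $\F_a$ has a transformation at $\theta$ satisfying \eqref{extra} if and only if $\theta$ is rational.
\end{itemize}
\end{theorem}

Thus the set of $a$ admitting a transformation at $\theta$ is all of $\C$ if $e(\theta)$ is a root of unity. Otherwise it contains no line segment.

Finally, consider the product $F_N(q)=\prod_{n\geq1}(1-q^{n^N})^{-n^{2N-1}}$ of \cite{bdg}. Let $B_n(x)$ be the Bernoulli polynomials and $B_n=B_n(0)$.

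\begin{corollary}\label{prod}
Let $N\in\N$ and $1<\kappa<1+1/N$. As $y\to0$ with $\re y\geq|y|^\kappa$, we have the asymptotic expansion
\begin{align*}
\log F_N\big(e(h/k)e^{-y}\big)&\sim\frac1{Nky^2}\sum_u\Li_3(e(\rho_u))+k_*^{2N-1}\Big(\frac{B_{2N}}{2N}\log(k_*^Ny)+N\zeta'(1-2N)\Big)\\
&\quad+\frac{k^{2N-1}}{2N}\sum_{u:\,k_*\nmid u}B_{2N}\Big(\frac uk\Big)\log(1-e(\rho_u))\\
&\quad-\sum_{r=1}^\infty\frac{(-y)^r}{r!}\,\frac{k^{N(r+2)-1}}{N(r+2)}\sum_uB_{N(r+2)}\Big(\frac uk\Big)\Li_{1-r}(e(\rho_u)).
\end{align*}
In particular, the constant term at $q=1$ is $N\zeta'(1-2N)$.
\end{corollary}

This answers questions (1), (2) and (5) in the concluding section of \cite{bdg}, which concern other roots of unity, the constant term, and even $N$. For $N=1$, the case of plane partitions, see Wright \cite{wright1} and Almkvist \cite{alm}.

\section{Preliminaries}

We have $\Lambda(z)=-\frac12+\frac i2\cot\pi z$ and $\Lambda(z)+\Lambda(-z)=-1$. The function $\Lambda$ has residue $i/(2\pi)$ at each integer and is bounded at any fixed distance from $\Z$. For $\im z>0$ it equals $\sum_{d\geq1}e(dz)$. Termwise integration gives, for $\re s>0$ and $0<\phi<\pi$,
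\begin{equation}\label{ray}
\int_0^{\infty e^{\pm i\phi}}z^s\Lambda\Big(\pm\frac{z-u}k\Big)dz=\Gamma(s+1)\Big(\frac{e^{\pm\pi i/2}k}{2\pi}\Big)^{s+1}\sum_{d=1}^\infty\frac{e(\mp du/k)}{d^{s+1}}=:I_\pm(s,u).
\end{equation}
Hurwitz's formula \cite[Theorem 12.6]{apostol} states that
\begin{equation}\label{hurwitz}
I_+(s,u)+I_-(s,u)=k^{s+1}\zeta(-s,u/k)\qquad(1\leq u\leq k).
\end{equation}
For $0<|w|<1/k$ we have the standard Laurent expansion
\begin{equation}\label{laurent}
\Lambda(w+\rho_u)=\sum_{r=-1}^\infty\ell_r(u)(-2\pi iw)^r,\qquad\ell_r(u)=\frac{(-1)^r}{r!}\Li_{-r}(e(\rho_u))\quad(r\geq0),
\end{equation}
where $\ell_{-1}(u)$ is $1$ if $k_*\mid u$ and $0$ otherwise.

We also need a one-sided form of a classical result on small fractional parts. Put $\eta=2^{-N}$.

\begin{lemma}\label{weyl}
Let $\theta$ be irrational. There are arbitrarily large $d\in\N$ such that $0<m-d^N\theta<d^{-\eta}$ for some $m\in\Z$.
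\end{lemma}

\begin{proof}
For $N=1$, use the convergents lying above $\theta$. Let $N\geq2$ and $K=2^{N-1}$, and let $q$ be a large denominator of a convergent. Then $\|n\theta\|>1/(2q)$ for $0<n<q$.

Given $n\geq1$, Dirichlet's theorem provides coprime $p',q'$ with $1\leq q'\leq2q$ and $|q'n\theta-p'|<1/(2q)$. Necessarily $q'\geq q/n$. Weyl's inequality \cite[Lemma 2.4]{vaughan} gives
\[
\frac1q\Big|\sum_{d\leq q}e(n\theta d^N)\Big|\ll q^\varepsilon\Big(\frac1{q'}+\frac1q+\frac{q'}{q^N}\Big)^{1/K}\ll q^\varepsilon\Big(\frac nq\Big)^{1/K}.
\]
By the Erd\H os--Tur\'an inequality \cite[Chapter 1]{mont}, the discrepancy of the points $-d^N\theta$ modulo $1$, $d\leq q$, is $\ll M^{-1}+q^\varepsilon(M/q)^{1/K}$ for every $M\in\N$. With $M=\lfloor q^{1/(K+1)}\rfloor$ this is $o(q^{-\eta})$, because $K+1<2^N$. So one of the points lies in $(0,q^{-\eta})$. As $\theta$ is irrational, the corresponding $d$ tends to infinity with $q$.
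\end{proof}

\section{Proof of the main transformation}

Put $T_u(w)=\frac i2\cot(\pi(w+\rho_u))=\Lambda(w+\rho_u)+\frac12$. Assume for now that $\re a>N$. For $\tau\in V_j$ and $\phi$ as in \eqref{adm}, let
\[
\Psi_j(\tau):=\frac1k\sum_u\int_0^{\infty e^{i\phi}}z^aT_u(z^N\tau)\Lambda\Big(\frac{z-u}k\Big)dz.
\]
The integrand is $O(|z|^{\re a-N-1})$ at $0$ and decays exponentially along the ray.

\begin{lemma}\label{jump}
The function $\Psi_j$ is independent of $\phi$ and holomorphic on $V_j$. On $V_{l-1}\cap V_l$ we have $\Psi_{l-1}-\Psi_l=G_l$.
\end{lemma}

\begin{proof}
The factor $T_u(z^N\tau)$ is uniformly bounded on the circles $k|z^N\tau|\in\frac12+\N$. The factor $\Lambda((z-u)/k)$ decays exponentially in closed subsectors of $\HH$. So we may rotate the ray within $\HH$ and collect residues. The poles are
\[
z_{m,l}=\Big(\frac{me^{\pi il}}{k\tau}\Big)^{1/N},\qquad m\geq1,\quad hu^N\equiv-(-1)^lm\pmod k,
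\]
and they lie on the rays $N\arg z+\arg\tau=l\pi$. This proves the first assertion.

The residue of $z^aT_u(z^N\tau)$ at $z=z_{m,l}$ is
\[
\frac i{2\pi N}\,\frac{z^{a+1}}{z^N\tau}=\frac{(-1)^l\,ik}{2\pi N}\Big(\frac{e^{\pi il}}{k\tau}\Big)^\nu m^{\nu-1}.
\]
The ray for $\Psi_{l-1}$ has the smaller argument, and hence
\[
\Psi_{l-1}-\Psi_l=\frac{(-1)^{l+1}}N\Big(\frac{e^{\pi il}}{k\tau}\Big)^\nu\sum_{m=1}^\infty m^{\nu-1}\sum_{\substack{u\\ hu^N\equiv-(-1)^lm\ (\mathrm{mod}\ k)}}\Lambda\Big(m^{1/N}w_l-\frac uk\Big).
\]
Expand $\Lambda$ as a geometric series in $d$ and collect the terms with $d^Nm=n$. This gives \eqref{defG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the assumption $\re a>N$ until the last step. Since $T_{-u}((-1)^Nw)=(-1)^NT_u(w)$, the substitution $z\mapsto e^{-\pi i}z$, $u\mapsto-u$ gives
\begin{equation}\label{sym}
\frac1k\sum_u\int_0^{\infty e^{i(\phi-\pi)}}z^aT_u(z^N\tau)\Lambda\Big(\frac{u-z}k\Big)dz=-\omega\Psi_j(\tau).
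\end{equation}
The integral over $\mathcal C_\phi$ is $1-e^{-2\pi ia}=1-\omega^2$ times the integral over the outgoing ray. Thus
\begin{equation}\label{PPsi}
P_j=-\tfrac12\zeta(-a)+Ay^{-\nu}+(1-\omega)\Psi_j,
\end{equation}
and \eqref{stokes} follows from Lemma \ref{jump}.

Let $\tau\in\HH$, and choose $\epsilon>0$ with $N\epsilon<\arg\tau<\pi-N\epsilon$. In the sector $|\arg z|\leq\epsilon$ the function $f_u(z)=z^a\Lambda(z^N\tau+\rho_u)$ is holomorphic, is $O(|z|^{\re a-N})$ at $0$, and decays exponentially. Integrate $k^{-1}f_u(z)\Lambda((z-u)/k)$ round this sector. On the lower ray use $-\Lambda(t)=1+\Lambda(-t)$. We get the Abel--Plana formula
\[
\sum_{\substack{d\geq1\\ d\equiv u\ (\mathrm{mod}\ k)}}f_u(d)=\frac1k\int_0^\infty f_u(x)\,dx+\frac1k\sum_\pm\int_0^{\infty e^{\pm i\epsilon}}f_u(z)\Lambda\Big(\pm\frac{z-u}k\Big)dz.
\]
Sum over $u$. The left side becomes $\F_a(h/k+\tau)$. The first term on the right becomes $Ay^{-\nu}$, by termwise integration of $f_u(x)=x^a\sum_me(m\rho_u)e^{-mx^Ny}$.

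In the other two terms write $f_u=z^aT_u(z^N\tau)-\frac12z^a$. By \eqref{hurwitz}, the part $-\frac12z^a$ contributes $-\frac12\zeta(-a)$. The angle $\epsilon$ satisfies \eqref{adm} for $j=0$, and $\pi-\epsilon$ satisfies it for $j=N$. So \eqref{sym} yields
\begin{equation}\label{plana}
\F_a(h/k+\tau)=-\tfrac12\zeta(-a)+Ay^{-\nu}+\Psi_0(\tau)-\omega\Psi_N(\tau).
\end{equation}
By Lemma \ref{jump}, $\Psi_0=\Psi_j+\sum_{l=1}^jG_l$ and $\Psi_N=\Psi_j-\sum_{l=j+1}^NG_l$. Together with \eqref{PPsi}, this proves \eqref{maineq} for $\re a>N$.

To continue in $a$, let $R\geq1$, and let $T_{u,R}(w)$ be $\Lambda(w+\rho_u)$ minus the terms with $r<R$ in \eqref{laurent}. It has the same symmetry as $T_u$. By \eqref{hurwitz}, \eqref{sym} and \eqref{PPsi}, for $\tau\in V_j$,
\[
P_j-Ay^{-\nu}=\frac1k\sum_u\bigg(\int_0^{\infty e^{i\phi}}f_u(z)\Lambda\Big(\frac{z-u}k\Big)dz+\int_0^{\infty e^{i(\phi-\pi)}}f_u(z)\Lambda\Big(\frac{u-z}k\Big)dz\bigg).
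\]
Insert $f_u=\sum_{r<R}\ell_r(u)y^rz^{a+Nr}+z^aT_{u,R}(z^N\tau)$. Evaluate the powers by \eqref{hurwitz} and treat the remainder as in \eqref{sym}. The result is
\begin{equation}\label{rem}
P_j(\tau)=E_R(y)+\frac{1-\omega}k\sum_u\int_0^{\infty e^{i\phi}}z^aT_{u,R}(z^N\tau)\Lambda\Big(\frac{z-u}k\Big)dz.
\end{equation}
These integrals are holomorphic in $(a,\tau)$ for $\re a>-NR$. Hence \eqref{maineq}, \eqref{stokes} and \eqref{rem} hold in that half-plane as identities between meromorphic functions of $a$.

By \eqref{maineq} and \eqref{rem}, $E_R(y)$ has no pole in that half-plane when $\tau\in\HH$. The coefficients of its principal parts are holomorphic in $\tau$, so they vanish for every $\tau$. As $R$ is arbitrary, the theorem follows.
\end{proof}

\section{Asymptotic expansions and natural boundaries}

\begin{proof}[Proof of the estimates in Theorem \ref{asym}]
On a closed subsector of $V_j$ we can choose $\phi$ so that $\phi$ and $N\phi+\arg\tau$ stay at a fixed distance from $\pi\Z$. Then $|T_{u,R}(w)|\leq C_1^R|w|^R$ for $w=z^N\tau$ on the path in \eqref{rem}. For $|w|\leq1/(4k)$ this is Cauchy's estimate. For larger $|w|$ it holds because $\Lambda(w+\rho_u)$ is bounded and $|\ell_r(u)|\ll k^r$. Also $|\Lambda((z-u)/k)|\leq1/(e^{c|z|}-1)$ for some $c>0$. So each integral in \eqref{rem} is
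\[
\ll C_1^R|\tau|^R\int_0^\infty\frac{t^{\re a+NR}}{e^{ct}-1}\,dt\leq C^R\,\Gamma(NR)|y|^R,
\]
which proves (a).

If $\re y\geq|y|^\kappa$ and $1\leq l\leq N$, then $\im w_l\gg|y|^{-1/N}\sin(\arg\tau)\geq|y|^{\kappa-1-1/N}$. For $\kappa<1+1/N$, each $G_l$ is therefore smaller than any power of $|y|$. Apply \eqref{maineq} and (a), with $j=0$ if $\arg\tau\leq\pi/2$ and with $j=N$ otherwise. This gives the estimate in (b). Its sharpness is proved at the end of this section.
\end{proof}

We next compute $c_r$ for large $r$. Comparing \eqref{rem} for $R=r$ and $R=r+1$ gives $c_r=(1-\omega)k^{-1}\sum_u\ell_r(u)I_+(a+Nr,u)$. The partial fraction expansion of the cotangent gives
\[
(-2\pi i)^r\ell_r(u)=\frac1{2\pi i}\sum_{\substack{m\neq0\\ m\equiv-hu^N\ (\mathrm{mod}\ k)}}\Big(\frac km\Big)^{r+1}\qquad(r\geq1).
\]
Hence, by \eqref{ray} and \eqref{defS}, for all large $r$,
\begin{equation}\label{cr}
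c_r=\frac{1-\omega}{2\pi i}\,\Gamma(N(\nu+r))\Big(\frac{e^{\pi i/2}k}{2\pi}\Big)^{N(\nu+r)+r}\sum_{n=1}^\infty\frac{S(n)-(-1)^rS(-n)}{n^{\nu+r}}.
\end{equation}
If $\omega=1$ or $S$ vanishes identically, then $c_r=0$ for large $r$. Otherwise the term $n=n_0$ is non-zero for at least one parity of $r$. Since $S$ has polynomial growth, \eqref{growth} then holds.

\begin{lemma}\label{nb}
For every $a\in\C$, the real line is a natural boundary of $\F_a$ and of both functions $g_\pm(w)=\sum_{n\geq1}S(\pm n)e(n^{1/N}w)$, $w\in\HH$. In particular, neither $g_+$ nor $g_-$ is zero.
\end{lemma}

\begin{proof}
Suppose that $\F_a$ were holomorphic at $h/k$. The expansion just proved would be its Taylor series. We have seen that this expansion either terminates or diverges, so $\F_a$ would be a polynomial. This is impossible, since $\F_a(\tau)\sim e(\tau)$ as $\tau\to i\infty$. The rationals are dense, so every real point is singular.

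The functions $P_0,G_1,\dots,G_{N-1}$ are holomorphic across $\arg\tau=0$. By \eqref{maineq}, $G_N$ is singular at every point of that ray. So $g_\pm$, with the sign of $(-1)^N$, is singular along the negative axis. Likewise $P_N,G_2,\dots,G_N$ are holomorphic across $\arg\tau=\pi$. So $G_1$ is singular there, and $g_-$ is singular along the positive axis. Replacing $h$ by $-h$ interchanges $g_+$ and $g_-$, which gives the remaining cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dich}]
In (a) we have $\omega=1$ and $z^a$ is single-valued. The integral in \eqref{defP} is then $2\pi i$ times the residue at $0$.

In (b) we have $\omega\neq1$, and \eqref{growth} follows from \eqref{cr} and Lemma \ref{nb}. By the same lemma, both boundary rays of the sector of $G_l$ are natural boundaries of $G_l$. The function $P_{j+1}$ is holomorphic across $\arg\tau=(j+1)\pi$, and $P_{j-1}$ is holomorphic across $\arg\tau=(j-N)\pi$. Now apply \eqref{stokes} with $l=j+1$ and with $l=j$.
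\end{proof}

\begin{proof}[Proof of the sharpness in Theorem \ref{asym}(b)]
Since $g_\pm\neq0$, the first non-zero term of $g_\pm$ dominates the rest on the line $\im w=Y$ when $Y$ is large. Fix such a $Y$, put $\tau=k^{-N-1}(t-iY)^{-N}$, and let $t\to+\infty$. Then $w_N=-t+iY$, so $|G_N(\tau)|\gg|y|^{-\re\nu}$. The ratio $\re y/|y|^{1+1/N}$ tends to a positive constant times $Y$, so it eventually exceeds $1$ if $Y$ is large enough.

The $G_l$ with $1\leq l<N$ are smaller than any power of $|y|$, and $P_0=E_R+O(|y|^R)$. Since $R>-\re\nu$, \eqref{maineq} shows that $\F_a(h/k+\tau)-E_R(y)$ is not $O(|y|^R)$.
\end{proof}

\section{Non-existence of transformations at irrational points}

A transformation at $\theta$ forces $\F_a$ to be very smooth in a region tangent to the real line at $\theta$. We show that for irrational $\theta$ and real $a<-1$ it is not, and then pass to complex $a$.

Since $\eta>0$, we can fix numbers
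\[
1<\kappa_1<\kappa_2<1+\frac1N\qquad\text{with}\qquad\kappa_2-\kappa_1>\frac1{N+\eta}.
\]
Put $2\epsilon=1+1/N-\kappa_2$. For small $x>0$ and $J\in\N$, let
\[
\Omega_x=\{\tau:|\re\tau-x|\leq2x^{\kappa_1},\ x^{\kappa_2}\leq\im\tau\leq x^{\kappa_1}\},\qquad\Delta_J(a,\tau)=\frac1{J!}\Big(\frac{\im\tau}2\Big)^J\frac{d^J}{d\tau^J}\F_a(\tau).
\]

\begin{lemma}\label{upper}
Suppose that $\F_a$ has a transformation at $\theta$. There are $C,x_0>0$ such that for all $J\in\N$, $0<x<x_0$ and $\tau\in\Omega_x$,
\[
|\Delta_J(a,\theta+\tau)|\leq x^{-C}\big(Cx^{\kappa_1-1}\big)^J+\exp(-x^{-\epsilon}).
\]
\end{lemma}

\begin{proof}
Apply Cauchy's inequality to $\Phi$ on a circle about $\tau$ of radius $cx$, where $c>0$ is small enough for the disc to lie in $\Sigma$. This gives the first term.

For the series in \eqref{shape}, use the circle $|z-\tau|=\frac12\im\tau$. On it $|z|\asymp x$ and $-\im z^{-1/N}\gg x^{-2\epsilon}$. By absolute convergence, $\sum b_ne(-\lambda_nw)\ll e^{2\pi\lambda_1\im w}$ as $\im w\to-\infty$. This gives the second term.
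\end{proof}

\begin{lemma}\label{lower}
Let $\theta$ be irrational, $a<-1$ real and $J\in\N$. There are arbitrarily small $x>0$ with
\[
\max_{\tau\in\Omega_x}|\Delta_J(a,\theta+\tau)|\geq x^{N-a+1}.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{weyl}, take $x=m/d^N-\theta$ with $0<x<d^{-N-\eta}$ and $d$ large. Write $H=x^{\kappa_1}$ and $v=x^{\kappa_2}$. Suppose that the inequality fails for this $x$. Implied constants below do not depend on $x$.

Let $Q_0$ be the Taylor polynomial of degree $J-1$ of $\F_a(\theta+\tau)$ at $\tau_0=x+iH$. If $\tau\in\Omega_x$ and $\im\tau\leq H/2$, then $|z-\tau|\leq5\im z$ on the segment from $\tau$ to $\tau_0$. The integral form of the remainder gives
\begin{equation}\label{taylor}
\F_a(\theta+\tau)-Q_0(\tau)\ll x^{N-a+1}\int_\tau^{\tau_0}\frac{|dz|}{\im z}\ll x^{N-a+1}\frac Hv\leq x^{N-a}.
\end{equation}

Let $\mu$ be the sum, over all $n\geq1$ and $m'\in\Z$, of the point masses $n^{a-N}$ at $m'/n^N-\theta$. It is positive and $1$-periodic, with finite mass $\zeta(-a)$ per period. The partial fraction expansion of the cotangent gives
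\[
U(\tau):=\zeta(-a)+2\re\F_a(\theta+\tau)=\frac1\pi\int\frac{\im\tau}{|\tau-\xi|^2}\,d\mu(\xi).
\]
Fix $M\in\N$ with $(2M-1)(\kappa_2-\kappa_1)\geq N-a$. There are real $\gamma_j$ such that
\[
W(\xi):=\prod_{j=1}^M\frac1{\xi^2+j^2}=\sum_{j=1}^M\frac{\gamma_j\,j}{\pi(\xi^2+j^2)}.
\]
Then
\[
p(t):=\sum_{j=1}^M\gamma_jU(t+ijv)=\frac1v\int W\Big(\frac{t-\xi}v\Big)d\mu(\xi)\geq0.
\]
By \eqref{taylor}, on $I=[x-2H,x+2H]$ the function $p$ differs by $O(x^{N-a})$ from a polynomial of degree less than $J$. All norms on such polynomials are equivalent, so after rescaling
\begin{equation}\label{norms}
\max_Ip\ll\frac1H\int_{x-H}^{x+H}p(t)\,dt+x^{N-a}.
\end{equation}

Let $D$ be the least $n$ for which some $m'/n^N-\theta$ lies in $I$. Then $D\leq d$, so $HD^N\leq xD^N<1$. By positivity, the left side of \eqref{norms} is at least $W(0)D^{a-N}/v$. The part of $\mu$ inside $I$ contributes to the integral
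\[
\ll\mu(I)\leq\sum_{n\geq D}n^{a-N}(1+4Hn^N)\ll D^{a-N+1}+HD^{a+1}\ll D^{a-N+1}.
\]
The part outside $I$ contributes $\ll(v/H)^{2M-1}\leq x^{N-a}$. Since $x^{N-a}\leq D^{a-N}$, \eqref{norms} gives $H/v\ll D$. Therefore
\[
x^{-(\kappa_2-\kappa_1)}\ll d<x^{-1/(N+\eta)}.
\]
This is false for small $x$, by the choice of $\kappa_1$ and $\kappa_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}(a)]
For real $a<-1$, Lemmas \ref{upper} and \ref{lower} contradict each other when $J$ is large. So there is no transformation for such $a$.

Now apply Lemma \ref{lower} with $a=-2$. For each $J$ we get $x_J<e^{-J}$ and $\tau_J\in\Omega_{x_J}$ with $|\Delta_J(-2,\theta+\tau_J)|\geq x_J^{N+3}$. Since $\Delta_J$ is entire in $a$, the functions
\[
\psi_J(a):=\frac{\log|\Delta_J(a,\theta+\tau_J)|}{\log(1/x_J)}
\]
are subharmonic on $\C$, and $\psi_J(-2)\geq-N-3$.

For $|a|\leq R$ we have $|\sigma_a^{(N)}(n)|\leq n^{R+1}$, and so $\F_a(\tau)\ll_R(\im\tau)^{-R-2}$. By Cauchy's inequality the same bound holds for $\Delta_J(a,\tau)$, uniformly in $J$. Thus $\psi_J\leq C_R$ on $|a|\leq R$, for all $J$. The partial sums of $\sum J^{-2}(\psi_J-C_R)$ decrease there. It follows that
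\[
\psi:=\sum_{J=1}^\infty\frac{\psi_J}{J^2}
\]
is subharmonic on $\C$, with $\psi(-2)>-\infty$.

Suppose that $\F_a$ has a transformation at $\theta$. Since $J<\log(1/x_J)$, we have $\exp(-x_J^{-\epsilon})\leq x_J^J$ for large $J$. Lemma \ref{upper} then gives $\psi_J(a)\leq-\frac12(\kappa_1-1)J$ for all large $J$. As $\sum1/J$ diverges, $\psi(a)=-\infty$. Finally, a subharmonic function on $\C$ which is not identically $-\infty$ takes that value only on a set of logarithmic capacity zero \cite[Theorem 3.5.1]{ransford}.
\end{proof}

The next argument is modelled on Shimizu's lemma \cite{shimizu}, by which two cusps of comparable size cannot be close together.

\begin{proof}[Proof of Theorem \ref{conv}(b)]
Suppose that \eqref{shape} holds at $\theta$, and write $g(w)=\sum b_ne(-\lambda_nw)$. By Lemma \ref{nb}, $g\neq0$, and we may assume $b_1\neq0$. Let
\[
\tau_s=s+is^{1+1/N}\log(1/s),\qquad w=\tau_s^{-1/N},\qquad s\to0^+.
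\]
Then $\im w=-\frac1N\log(1/s)+o(1)$. The first term of $g$ dominates, so $|g^{(j)}(w)|\asymp s^{2\pi\lambda_1/N}$ for each fixed $j\geq0$.

The $J$th derivative of $\tau^\beta g(\tau^{-1/N})$ has the form $\tau^{\beta-J}\sum_{j\leq J}\alpha_jw^jg^{(j)}(w)$, with constants $\alpha_j$ and $\alpha_J=(-1/N)^J$. Its contribution to $\Delta_J(a,\theta+\tau_s)$ therefore has modulus $\asymp s^{\re\beta+2\pi\lambda_1/N}\log^J(1/s)$. The contribution of $\Phi$ is $O(s^{J/N-C}\log^J(1/s))$, which is negligible for large $J$. Combining this with Lemma \ref{upper}, we find positive integers $B$, then $J$, then $L$, such that
\begin{equation}\label{triple}
|\Delta_J(a,\theta+\tau_s)|>s^B\quad(0<s<1/L),\qquad\max_{\tau\in\Omega_x}|\Delta_J(a,\theta+\tau)|<x^B\quad(0<x<1/L).
\end{equation}

If there were uncountably many such $\theta$, one triple $(B,J,L)$ would serve for two of them, $\theta<\theta'$, with $\theta'-\theta$ as small as we please. Let $\gamma=(1+1/N)/\kappa_2>1$. Take the small solution $s$ of $s-s^\gamma=\theta'-\theta$, and put $x=s^\gamma$. Then
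\[
\theta+\tau_s=\theta'+x+ix^{\kappa_2}\log(1/s)\in\theta'+\Omega_x.
\]
Now \eqref{triple} gives $s^B<x^B$, whereas $x<s$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}(c)]
Rational $\theta$ are covered by Theorem \ref{main}. Let $\alpha=\re a<0$, and suppose that \eqref{shape} and \eqref{extra} hold. Take any small $x=m/d^N-\theta>0$.

Since $\re\nu<1$, Theorem \ref{asym} at the point $m/d^N$ shows that $2\pi v\F_a(\theta+x+iv)\to k_*^{a-N}\zeta(N-a)$ as $v\to0^+$. Here $k_*\leq d$ and $\zeta(N-a)\neq0$. On the other hand, for $\im w<0$,
\[
\sum_n|b_ne(-\lambda_nw)|\ll\sum_{n=1}^\infty\frac{n^{\re\nu-1}}{\exp(2\pi\lambda_1n^{1/N}|\im w|)-1}\ll\frac1{|\im w|}\sum_{n=1}^\infty n^{\alpha/N-1}\ll\frac1{|\im w|}.
\]
For $w=(x+iv)^{-1/N}$ we have $|\im w|\sim vx^{-1-1/N}/N$, and $\Phi$ is bounded near $x$. Multiply \eqref{shape} by $v$ and let $v\to0^+$. We obtain $d^{\alpha-N}\ll x^{1-\alpha/N}$, that is, $m-d^N\theta\gg1$. By Lemma \ref{weyl}, $\theta$ is rational.
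\end{proof}

\section{Special cases of Theorem \ref{main}}\label{special}

\subsection{The transformation at $q=1$}
Let $k=1$, $y>0$ and $\re a>N$. In the equivalent form \eqref{plana}, Theorem \ref{main} reads
\[
\F_a(\tau)=-\frac{\zeta(-a)}2+\frac{\Gamma(\nu)\zeta(\nu)}{Ny^\nu}+\frac12\sum_\pm\int_0^{\infty e^{\pm i\epsilon}}z^a\coth\Big(\frac{z^Ny}2\Big)\Lambda(\pm z)\,dz,
\]
where $0<\epsilon<\pi/(2N)$. Insert $\frac12\coth\frac t2=\frac1t+\sum_{m\geq1}\frac{2t}{t^2+4\pi^2m^2}$. By \eqref{hurwitz}, the term $1/t$ gives $\zeta(N-a)/y$. In the others, expand $\Lambda(\pm z)=\sum_de(\pm dz)$, substitute $t=2\pi dz$ and put $n=d^Nm$. With $X_n=(2\pi)^{N+1}n/y$, they sum to
\[
\frac{2(2\pi)^{N-1-a}}y\sum_{n=1}^\infty S_a^{(N)}(n)\,n^{1-\nu}\sum_\pm\int_0^{\infty e^{\pm i\epsilon}}\frac{t^{a+N}e^{\pm it}}{t^{2N}+X_n^2}\,dt.
\]
Now use
\[
\frac x{1+x^2}=\frac1{4i}\int_{\re s=\re\nu}\frac{x^{s-\nu}\,ds}{\cos(\pi(\nu-s)/2)}\qquad(|\arg x|<\pi/2)
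\]
with $x=t^N/X_n$. The inner sum becomes $\pi X_n^{\nu-1}\mathcal K(X_n)$. This is \eqref{bdg}, term by term, and its full range follows by analytic continuation as in \cite{bdg}.

\subsection{Wigert's formula at roots of unity of prime order}
Let $N=2$, $a=0$ and $k=p$, an odd prime. Let $\chi$ be the Legendre symbol modulo $p$. Let $\varepsilon_p$ be $1$ or $i$ according as $p\equiv1$ or $3\pmod4$. The evaluation of the quadratic Gauss sum gives
\[
\sum_u\Li_s(e(\rho_u))=p^{1-s}\zeta(s)+\varepsilon_p\chi(h)\sqrt p\,L(s,\chi).
\]
Only $u=p$ contributes a residue in Theorem \ref{dich}(a). We obtain, for $\re y>0$,
\[
\sum_{n=1}^\infty\sigma_0^{(2)}(n)e\Big(\frac{nh}p\Big)e^{-ny}=\frac14+\frac{\pi^2}{6p^2y}+\frac12\sqrt{\frac\pi{py}}\Big(\zeta(\tfrac12)+\varepsilon_p\chi(h)L(\tfrac12,\chi)\Big)+G_1(\tau)+G_2(\tau).
\]

\begin{remark}
Let $N=2$ and $k=p\equiv1\pmod4$, let $\chi(h)=-1$, and let $a$ be arbitrary. For $p\nmid m$, the congruence in \eqref{defS} is soluble exactly when $\chi(m)=-1$, and the inner sum is then $2\cos(2\pi du/p)\neq0$. So the number $n_0$ in \eqref{growth} is the least quadratic non-residue modulo $p$.
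\end{remark}

\section{Asymptotics of generalized power partitions at roots of unity}

\begin{proof}[Proof of Corollary \ref{prod}]
Put $f(y)=\log F_N(e(h/k)e^{-y})=\sum_{d,m\geq1}d^{2N-1}m^{-1}e(hmd^N/k)e^{-md^Ny}$. Then
\[
f(y)=\frac1{2\pi i}\int_{\re s=3}\Gamma(s)Z(s)y^{-s}ds,\qquad Z(s)=k^{2N-1-Ns}\sum_u\zeta\Big(Ns+1-2N,\frac uk\Big)\Li_{s+1}(e(\rho_u)).
\]
The function $Z$ grows polynomially in vertical strips. For $|\arg y|\leq\pi/4$ we may therefore move the line to the left, and the residues form an asymptotic expansion.

The pole at $s=2$ gives the term in $y^{-2}$. The poles at $s=-r$, $r\geq1$, give the last line of the corollary, because $\zeta(1-n,x)=-B_n(x)/n$. At $s=0$, the $u$ with $k_*\nmid u$ give the second line. The remaining $u$ contribute $k_*^{2N-1-Ns}\zeta(Ns+1-2N)\zeta(s+1)$ to $Z(s)$. Since $\Gamma(s)\zeta(s+1)=s^{-2}+O(1)$, their residue at $0$ is
\[
k_*^{2N-1}\big(N\zeta'(1-2N)-\zeta(1-2N)\log(k_*^Ny)\big).
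\]
This proves the expansion for $|\arg y|\leq\pi/4$.

The expansion may be differentiated termwise inside that sector, and $-f'(y)=\F_{3N-1}(h/k+\tau)$. So the differentiated series is, up to sign, the one in Theorem \ref{asym}(b), and it holds throughout $\re y\geq|y|^\kappa$. Integrate it along the circular arc from $|y|$ to $y$, which stays in that region.
\end{proof}

\section{Concluding remarks}

Theorems \ref{main} and \ref{conv} show that the points at which $\F_a$ has a transformation for all $a$ are exactly the roots of unity. For a single value of $a$ our converse is not complete. We expect that no pair $(a,\theta)$ with $\theta$ irrational admits a transformation. We have proved this for real $a<-1$, and under \eqref{extra} for $\re a<0$. In general we know only that the exceptions have capacity zero for each $\theta$ and are countable for each $a$. The obstacle is Lemma \ref{lower}, which uses the positivity of $\mu$. For large $\re a$, a substitute seems to require lower bounds for short Weyl sums of degree $N$ that hold for every irrational $\theta$.

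\end{document}
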